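# Local existence and minimality of calibrated submanifolds in exceptional geometries with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Madnick asked which G₂-structures have coassociative submanifolds through every point, and found a first-order obstruction. For real-analytic structures we give a necessary and sufficient condition of universal finite order, valid off a set locally contained in an analytic hypersurface. Off that set, one coassociative germ through a point forces a coassociative foliation near that point. For smooth structures we strengthen their three minimality theorems to sharp pointwise statements, and correct the coassociative one. We also prove that a generic G₂-structure has no coassociative germs, even if its metric is prescribed or it is required to be coclosed.

## 1. Introduction

Let $\varphi$ be a G₂-structure and $\psi=*\varphi$, with torsion forms defined by
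$$d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi .$$
Let $\Phi$ denote a Spin(7)-structure. We write $\alpha$ for any of $\varphi,\psi,\Phi$, and put $p=\deg\alpha$ and $n=\dim M$.

An *$\alpha$-plane* is a $p$-plane on which $\alpha$ restricts to a Riemannian volume form. An *$\alpha$-submanifold* is one whose tangent planes are $\alpha$-planes. These are the associative, coassociative and Cayley submanifolds. They are always understood locally. The $\alpha$-planes at $x$ form a connected manifold $G_x$ of dimension $8$, $8$, $12$ respectively.

Ball and Madnick [BM] posed two problems.

- **Minimality Problem.** For which structures is every $\alpha$-submanifold minimal?
- **Local Existence Problem.** For which structures does an $\alpha$-submanifold pass through every point?

### Previous results

Ball and Madnick expressed the mean curvature $H$ in terms of the torsion and the tangent plane. Reynolds [Re] had earlier found formulas in the associative and Cayley cases. The expression vanishes on *all* of $G_x$ exactly when the following holds at $x$:
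$$\tau_1=\tau_3=0\ \ (\alpha=\varphi),\qquad \tau_1=\tau_2=0\ \ (\alpha=\psi),\qquad d\Phi=0\ \ (\alpha=\Phi).\tag{$*$}$$
They give $(*)$ as the answer to the Minimality Problem.

They also found an obstruction to a plane $C$ being tangent to a coassociative submanifold. In invariant form, $C$ must satisfy $d\varphi|_C=0$. They deduced that $\tau_0=\tau_3=0$ at any point where every coassociative plane is so tangent.

In the other direction, the Cartan–Kähler argument of Harvey and Lawson [HL] gives existence for analytic structures in the associative and Cayley cases (see also [KP, §11]), and in the coassociative case when $d\varphi=0$. Xu [Xu] treats the analogous involutive case for special Lagrangians. I know of no earlier necessary and sufficient condition for the existence of coassociatives under general torsion.

### New results

**Theorem A.** *There is an absolute constant $k$ with the following property. For every real-analytic G₂-structure $(M,\varphi)$ there is a closed set $N\subset M$, locally contained in the zero set of a nonzero analytic function, such that for $x\in M\setminus N$ the following are equivalent.*

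1. *A coassociative submanifold passes through $x$.*
2. *There is a 4-dimensional submanifold $\Sigma\ni x$ such that the $k$-jet of $\varphi|_\Sigma$ at $x$ vanishes.*
3. *A neighbourhood of $x$ is foliated by coassociatives. That is, $\varphi\wedge dy_1\wedge dy_2\wedge dy_3=0$ for some submersion $y$ to $\mathbb R^3$ defined near $x$.*

*The following are also equivalent for $x\in M\setminus N$.*

- *(1′) A coassociative submanifold with $H(x)\ne0$ passes through $x$.*
- *(2′) Condition (2) holds for some $\Sigma$ with $(*d\psi)|_{(T_x\Sigma)^\perp}\neq0$.*
- *(3′) Condition (3) holds with leaves whose mean curvature vanishes nowhere.*

*Conditions (2) and (2′) are universal semialgebraic conditions on the $k$-jet of $\varphi$ at $x$. Each holds on a union of components of $M\setminus N$. If $\varphi$ is locally homogeneous, then $N=\emptyset$.*

This answers both problems for coassociatives on $M\setminus N$. It also shows that if coassociatives pass through a merely dense set of points, then an open dense set of full measure is locally foliated by them.

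For the next theorem, let $R_x\subset G_x$ be the set of planes tangent to $\alpha$-submanifolds. Let $R_x^0$ be the set of planes tangent to $\alpha$-submanifolds with $H(x)=0$. Dimension means Hausdorff dimension.

**Theorem B.** *Let the structure be smooth.*

*(a) In the associative and Cayley cases, $R_x=G_x$ always. In the coassociative case, $R_x=G_x$ for all $x$ if and only if $\tau_0=\tau_3=0$. Moreover, $\dim R_x>7$ already forces $\tau_0=\tau_3=0$ at $x$.*

*(b) If $\dim R^0_x>6$ in the associative or coassociative case, or $\dim R^0_x>10$ in the Cayley case, then $(*)$ holds at $x$.*

*(c) The thresholds $7,6,6,10$ are sharp. The last three remain sharp if one counts only planes tangent to minimal $\alpha$-submanifolds.*

**Theorem C.** *Let $\mathcal X$ be one of the following spaces of smooth G₂-structures on a 7-manifold, with the compact-open $C^\infty$ topology:*

- *all G₂-structures;*
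- *those inducing a given metric;*
- *the coclosed ones with $\psi$ in a given cohomology class.*

*Then the structures with no coassociative submanifold, even locally, are residual in $\mathcal X$, hence dense.*

The introduction of [BM] states that all coassociatives of a G₂-structure are minimal if and only if $d\psi=0$. Theorem C shows that "only if" fails generically, for lack of coassociatives. Example 1 in §7 shows that it can fail even when a compact coassociative passes through every point. The formulas of [BM] and their statement about torsion *classes* are unaffected. Theorems A and B give correct statements for individual structures.

**Limits.** I do not compute $k$, and I do not know whether Theorem A has a smooth analogue. The set $N$ cannot be omitted for any value of $k$ (Example 2).

**Methods.** Theorem A uses the differential algebra of Riquier, Ritt and Rosenfeld. It is in the spirit of Malgrange's generic involutivity theorem [Ma] and of Tressl's work on differential fields [Tr]. Theorem B(a) uses a rescaling argument of the kind familiar from pseudoholomorphic discs [NW]. The jet count in Theorem C follows the idea of Kruglikov's theorem on almost complex submanifolds [Kr].

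## 2. Preliminaries

Put $\Upsilon_1=e^{45}+e^{67}$, $\Upsilon_2=e^{46}-e^{57}$ and $\Upsilon_3=-e^{47}-e^{56}$. The model forms are
$$\varphi_0=e^{123}+\sum_i e^i\wedge\Upsilon_i,\qquad 
\psi_0=e^{4567}+e^{23}\wedge\Upsilon_1+e^{31}\wedge\Upsilon_2+e^{12}\wedge\Upsilon_3,$$
and $\Phi_0=e^0\wedge\varphi_0+\psi_0$. We use the following standard linear algebra [HL].

**(F1)** A 4-plane $C$ is coassociative if and only if $\varphi|_C=0$, if and only if $C^\perp$ is associative. In that case $\nu\mapsto(\iota_\nu\varphi)|_C$ identifies $C^\perp$ with $\Lambda^2_+C^*$. The orthogonal complement of a Cayley plane is Cayley. The structure group is transitive on $\alpha$-planes and on lines.

**(F2)** Let $V$ be a $(p-1)$-plane with basis $v_i$, and assume $\varphi|_V=0$ in the coassociative case. Then $V$ lies in exactly one $\alpha$-plane, namely $V\oplus\mathbb R\,\alpha(v_1,\dots,v_{p-1},\cdot)^\sharp$.

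**(F3)** Let $v$ be a unit vector and $\Pi$ a 2-plane with orthonormal basis $u,v$. For the complex structures given by the cross products:

- The associative planes containing $v$ are $\mathbb Rv\oplus\ell$, with $\ell$ a complex line in $v^\perp\cong\mathbb C^3$.
- The Cayley planes containing $\Pi$ are $\Pi\oplus\ell$, with $\ell$ a complex line in $\Pi^\perp\cong\mathbb C^3$.
- The coassociative planes containing $\Pi$ are $\Pi\oplus\ell$, with $\ell$ a complex line in $W_\Pi=\{u,v,u\times v\}^\perp\cong\mathbb C^2$.

The known mean curvature formulas have the following invariant form. For an oriented orthonormal frame $e_i$ of an $\alpha$-submanifold and a normal vector $\nu$,
$$\langle H,\nu\rangle=-d\alpha(\nu,e_1,\dots,e_p).\tag{2.1}$$
Indeed, $\alpha$ has comass one. So under a compactly supported variation $\Sigma_s$, the quantity $\int_{\Sigma_s}(\mathrm{vol}-\alpha)$ is nonnegative and vanishes at $s=0$. Its derivative at $s=0$ is therefore zero, which gives (2.1). In particular,
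$$H(x)=0\iff(*d\alpha)|_{(T_x\Sigma)^\perp}=0.\tag{2.2}$$

In the coassociative case define $f_x:G_x\to\mathbb R$ by $d\varphi|_C=f_x(C)\,\psi|_C$. This analytic function vanishes on $R_x$. It vanishes identically exactly when $\tau_0=\tau_3=0$ at $x$, as shown in [BM]. By Schur's lemma its mean is $\tau_0(x)$.

## 3. A uniform finite-order existence theorem

In this section $p$ and $q$ are arbitrary. Let $\mathcal O$ be the ring of real-analytic germs at $0\in\mathbb R^p\times\mathbb R^q$, with coordinates $(t,y)$. Write $\partial_i=\partial/\partial t_i$ and $\delta_a=\partial/\partial y_a$.

For $c\in\mathcal O^r$, consider the integer polynomials in the derivatives of $c$ of order at most $k$ whose degree and coefficients are bounded in absolute value by $k$. There are finitely many. Call $c$ **$k$-regular** if each of the resulting germs is either identically zero or nonzero at $0$.

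**Proposition 1.** *Fix integer polynomials $F_1,\dots,F_m,Q$ in variables $c=(c_1,\dots,c_r)$ and $v=(v^a_i)$, where $i\le p$ and $a\le q$. There is an integer $k$ with the following property. Let $c\in\mathcal O^r$ be $k$-regular. Suppose a smooth germ $u:(\mathbb R^p,0)\to(\mathbb R^q,0)$ satisfies*
$$F_j\big(c(t,u(t)),Du(t)\big)=O(|t|^{k+1})\quad\text{for all }j,\qquad Q(c(0),Du(0))\neq0 .$$
*Then there are $v^a_i,z\in\mathcal O$ such that*
$$F_j(c,v)=0,\qquad zQ(c,v)=1,\qquad X_iv^a_j=X_jv^a_i,\tag{S}$$
*where $X_i=\partial_i+\sum_a v^a_i\delta_a$.*

The last equations say that the vector fields $X_i$ commute, so they span the tangent planes of a foliation. If the proposition holds for one $k$, it holds for all larger $k$.

### Two classical theorems

Rank the partial derivatives of finitely many unknowns as follows: the derivative with multi-index $I$ of the $j$-th unknown is ordered lexicographically by $(|I|,I,j)$. This is an orderly Riquier ranking. The letter $\theta$ denotes a monomial in the derivations.

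The *leader* $\omega_A$ of a differential polynomial $A$ is the highest derivative occurring in it. Its *separant* is $S_A=\partial A/\partial\omega_A$. Its *initial* is its leading coefficient as a polynomial in $\omega_A$. For $\theta\ne1$,
$$\theta A=S_A\,\theta\omega_A+(\text{terms in derivatives ranked below }\theta\omega_A).\tag{3.1}$$

**Characteristic sets** ([Ko, Ch. I, §§9–10]). Let $\mathfrak p$ be a prime differential ideal in finitely many unknowns over a differential field of characteristic zero. There is a finite set $\mathcal A\subset\mathfrak p$ with these properties:

- Its leaders are distinct, and no proper derivative of a leader occurs in any member.
- The product $h$ of its initials and separants is not in $\mathfrak p$.
- For each nonzero $G\in\mathfrak p$, some $h^eG$ lies in the ideal generated by the $\theta A$ with $A\in\mathcal A$ and $\theta\omega_A\le\omega_G$.

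**Riquier's theorem** ([Ri, Ch. VIII]). Consider finitely many equations $\omega_A=g_A$, where the $\omega_A$ are distinct and none is a derivative of another. Call a derivative *parametric* if it is not of the form $\theta\omega_A$. Suppose each $g_A$ is an analytic function, near given values, of the independent variables and of parametric derivatives ranked below $\omega_A$. Suppose the system is *passive*: it has a formal solution at every nearby base point for all values of the parametric derivatives within the domain of the $g_A$. Then a formal solution with only finitely many nonzero parametric derivatives converges.

### Proof of Proposition 1

Suppose that for every $k$ there is a counterexample $(c^{(k)},u^{(k)})$. Fix a nonprincipal ultrafilter on $\mathbb N$; "almost all $k$" refers to it. Let $\mathcal O^*$ and $\mathbb R^*$ be the ultrapowers. The field $\mathbb R^*$ is real closed. The derivations act on $\mathcal O^*$, and evaluation at $0$ gives a homomorphism $\mathrm{ev}:\mathcal O^*\to\mathbb R^*$.

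Let $c$ be the class of $(c^{(k)})$. By regularity, every integer polynomial in the derivatives of $c$ is either zero or has nonzero image under $\mathrm{ev}$. In the latter case it is a unit of $\mathcal O^*$. These polynomials therefore generate a differential field $K\subset\mathcal O^*$. The embedding $\mathrm{ev}:K\to\mathbb R^*$ orders $K$.

**Step 1. The system (S) has a solution in an ordered differential field extending $K$.**

Take the Taylor coefficients of $f^{(k)}(t,u^{(k)}(t))$ and pass to the ultrapower. This defines a homomorphism $\mathcal O^*\to\mathbb R^*[[t]]$ whose constant term is $\mathrm{ev}$. It embeds $K$ in the fraction field $L$ of $\mathbb R^*[[t]]$.

Order $L$ by the sign of the coefficient of the lowest monomial in graded lexicographic order. This extends the order of $K$, because nonzero elements of $K$ have nonzero constant term.

Let $D_i$ be differentiation by $t_i$ in $L$. Let $w^a_i\in L$ be the series given by the germs $\partial_i(u^{(k)})^a$. The chain rule and the hypotheses give
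$$D_if=\partial_if+\sum_aw^a_i\delta_af\quad(f\in K),\qquad D_iw_j^a=D_jw^a_i,$$
$$F_j(c,w)=0,\qquad Q(c,w)\ne0.$$

The field $L$ has only the $p$ derivations $D_i$, so we must supply the transverse ones. Choose a transcendence basis $B$ of $L/K$. For $b\in B$ put $b_0=b$, and adjoin to $L$ independent variables $b_J$ for $J\in\mathbb N^q\setminus\{0\}$. Call the resulting field $L'$. It is purely transcendental over $L$, so the order extends to it.

The family $(b_J)_{b\in B,\,J\in\mathbb N^q}$ is a transcendence basis of $L'/K$. Hence a derivation of $K$ extends uniquely to $L'$ once arbitrary values are prescribed on this family. Extend first the $\delta_a$, and then the $\partial_i$, by
$$\delta_ab_J=b_{J+e_a},\qquad \partial_ib_J=\delta^J\Big(D_ib-\sum_aw^a_i\delta_ab\Big).$$
The commutators $[\delta_a,\delta_{a'}]$ and $[\partial_i,\delta_a]$ vanish on $K$ and on every $b_J$. So they vanish on $L'$.

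The derivation $X_i=\partial_i+\sum_a w^a_i\delta_a$ agrees with $D_i$ on $K$ and on $B$, hence on $L$. Thus $X_iw^a_j=X_jw^a_i$, and
$$[X_i,X_j]=[\partial_i,\partial_j]+\sum_a(X_iw^a_j-X_jw^a_i)\delta_a=[\partial_i,\partial_j].$$
The left side vanishes on $L$. The right side commutes with all $\delta_a$, so it also vanishes on every $b_J=\delta^Jb$. Hence all $p+q$ derivations commute on $L'$. The elements $v=w$ and $z=1/Q(c,w)$ solve (S).

**Step 2. Reduction to finitely many identities.**

Let $\mathfrak p$ be the prime ideal of differential polynomials in $(v,z)$ over $K$ that vanish at this solution. Take $\mathcal A$ and $h$ as above. Let $I_\omega$ be the ideal generated by the $\theta A$ with $\theta\omega_A<\omega$. The following three statements hold.

**(C1)** For each equation $G=0$ of (S), some $h^eG$ lies in the ideal generated by all the $\theta A$.

**(C2)** Let $A\ne A'$ have leaders that are derivatives of the same unknown, with least common derivative $\omega=\theta\omega_A=\theta'\omega_{A'}$. Then for some $e$,
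$$h^e(S_{A'}\,\theta A-S_A\,\theta'A')\in I_\omega .$$

**(C3)** Regard $\mathcal A=0$, $h\ne0$ as an algebraic system in the finitely many derivatives that occur. After $\mathrm{ev}$ is applied to its coefficients, it has a solution in $\mathbb R^*$.

Statement (C1) holds because $G\in\mathfrak p$. For (C2), the expression in parentheses lies in $\mathfrak p$, and by (3.1) it involves only derivatives below $\omega$. For (C3), the system has a solution in the ordered extension $L'$ of $K$. By Tarski's quantifier elimination, it has one in every real closed field extending the ordered field $K$.

Statements (C1) and (C2) are witnessed by finitely many polynomial identities, with finitely many coefficients in $\mathcal O^*$. Choose representatives of these coefficients and of the solution in (C3). For almost all $k$, we obtain differential polynomials $\mathcal A,h$ over $\mathcal O$ such that:

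- the same derivatives occur as before, and $h$ is divisible by each $S_A$;
- (C1) and (C2) hold, with $c=c^{(k)}$ in (S);
- at the base point $0$, the system $\mathcal A=0$, $h\neq0$ has a real solution $\xi$.

Fix one such $k$. All coefficients involved are analytic on a common neighbourhood of $0$.

**Step 3. An analytic solution.**

Invert $h$. By (C2),
$$\theta A/S_A-\theta'A'/S_{A'}\in I_\omega\tag{3.2}$$
when $\omega=\theta\omega_A=\theta'\omega_{A'}$ is the least common derivative. For any coordinate derivation $\partial$ we have $\partial I_\omega\subset I_{\partial\omega}$, and
$$\partial(\theta A/S_A)\equiv(\partial\theta A)/S_A\pmod{I_{\partial\omega}}.$$
So (3.2) holds for every common derivative $\omega$.

The members of $\mathcal A$ involve only leaders and parametric derivatives. Their Jacobian with respect to the leaders is triangular, with diagonal entries $S_A$. Near $(0,\xi)$, the implicit function theorem therefore rewrites $\mathcal A=0$ as a system $\omega_A=g_A$ of the form in Riquier's theorem.

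We check passivity. Fix a nearby base point and admissible values of the parametric derivatives, and give the leaders the values $g_A$. Then $h\neq0$. Assign values to the remaining derivatives $\omega$ in increasing order: choose one representation $\omega=\theta\omega_A$, and solve $\theta A=0$ for $\omega$ using (3.1). By (3.2) and induction on $\omega$, *every* $\theta'A'$ then vanishes at the assigned values. The Taylor series with these derivatives is thus a formal solution.

Now use the base point $0$ and the values $\xi$, and set all other parametric derivatives to zero. Riquier's theorem gives an analytic solution of $\mathcal A=0$ along which $h\ne0$. By (C1) it solves (S) for $c^{(k)}$. This contradicts the choice of $c^{(k)}$. ∎

## 4. Proof of Theorem A

In an analytic chart, let $c$ be the list of coefficients of $\varphi$ and $d\psi$. Split the seven coordinates as $(t_1,\dots,t_4,y_1,y_2,y_3)$. Every germ of a 4-dimensional submanifold is a graph for one of the 35 splittings. For each splitting, take as the $F_j$ the four polynomials
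$$\varphi(X_{i_1},X_{i_2},X_{i_3}),\qquad i_1<i_2<i_3 .$$
Take either $Q=1$ or
$$Q=\sum_{a=1}^3d\psi(\delta_a,X_1,X_2,X_3,X_4)^2 .$$
The second $Q$ is nonzero exactly when $*d\psi$ is nonzero on the orthogonal complement of the $X_i$. On a coassociative this means $H\ne0$, by (2.2). Let $k\ge1$ be large enough for Proposition 1 in these finitely many cases. It does not depend on $\varphi$.

Conditions (2) and (2′) assert the existence of Taylor coefficients of a graph, up to order $k+1$, satisfying polynomial equations and inequations. By quantifier elimination, each is a Boolean combination of sign conditions on finitely many universal integer polynomials in the derivatives of $c$. Only the $k$-jet of $\varphi$ and the value of $d\psi$ enter, and the latter is a semialgebraic function of the 1-jet of $\varphi$. So both conditions are semialgebraic in the $k$-jet of $\varphi$.

Choose $l\ge k$ so large that these polynomials occur in the definition of $l$-regularity. Let $N$ be the set of points at which $c$ fails to be $l$-regular in every analytic chart.

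In a connected chart, multiply together those of the finitely many test functions that are not identically zero. The points that are not $l$-regular in that chart form the zero set of this product. Hence $N$ is closed and locally contained in the zero set of a nonzero analytic function. Near a point outside $N$ all the relevant signs are constant, so the truth of (2) and of (2′) is locally constant there.

Local automorphisms of $\varphi$ are isometries of an analytic metric. They are therefore analytic, and they preserve $N$. Since $N$ has empty interior, it is empty in the locally homogeneous case.

The implications (3)⇒(1)⇒(2) are immediate. At $x\notin N$, Proposition 1 with $Q=1$ and the Frobenius theorem give (2)⇒(3). The second choice of $Q$ proves the primed equivalences in the same way. ∎

The equivalence of (1), (2) and (3) used only that the submanifolds are defined by the vanishing of analytic forms. It therefore also holds for special Lagrangians in analytic SU($m$)-structures, with $k$ depending only on $m$.

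## 5. Proof of Theorem B

### Part (a)

If $(\tau_0,\tau_3)\neq0$ at $x$, then in the coassociative case $R_x$ lies in the zero set of the nonzero analytic function $f_x$. So $\dim R_x\le7$. It remains to prove the existence statements.

Suppose $\tau_0=\tau_3=0$. Differentiating $d\varphi=3\tau_1\wedge\varphi$ gives $d\tau_1\wedge\varphi=0$. Wedging with $\varphi$ is injective on 2-forms, so locally $3\tau_1=df$. The form $e^{-f}\varphi$ is closed and has the same coassociatives. In the coassociative case we may therefore assume $d\varphi=0$.

Given $P\in G_x$, choose coordinates centred at $x$ in which the structure is standard at $0$. Let $\bar B$ be the closed unit ball of $P$, and put
$$\mathcal U=\{u\in C^{2,1/2}(\bar B,P^\perp):u(0)=0,\ Du(0)=0\}.$$
We shall define a smooth map $\mathcal F$ from a neighbourhood of $0$ in $\mathbb R\times\mathcal U$ to a Banach space $\mathcal Y$ with two properties:

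- For $\varepsilon\ne0$, $\mathcal F(\varepsilon,u)=0$ says that $\{(\varepsilon t,\varepsilon u(t))\}$ is an $\alpha$-submanifold.
- $\mathcal F(0,0)=0$, and $D_u\mathcal F(0,0)$ is surjective.

The implicit function theorem for surjective derivatives then gives a solution for small $\varepsilon\neq0$. It is tangent to $P$ at $x$. By (2.1), it satisfies an elliptic system $g^{ij}(t,u,Du)u_{ij}=b(t,u,Du)$ with smooth $g^{ij}$ and $b$. It is therefore smooth in the interior, by Schauder theory.

*Associative and Cayley cases.* The $\alpha$-planes have codimension 4 among all $p$-planes. Near $P$ they are cut out by a smooth $\mathbb R^4$-valued function $F$ of the point and the slope, submersive in the slope. Put
$$\mathcal F(\varepsilon,u)=F(\varepsilon t,\varepsilon u,Du),\qquad \mathcal Y=\{\gamma\in C^{1,1/2}(\bar B,\mathbb R^4):\gamma(0)=0\}.$$
Up to a constant isomorphism of $\mathbb R^4$, the linearization is the flat Dirac operator $\mathcal D$, which satisfies $\mathcal D\mathcal D^*=\Delta$ [HL, Mc].

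Given $\gamma\in\mathcal Y$, extend it with compact support and apply $\mathcal D^*$ to its Newtonian potential. This solves $\mathcal Du=\gamma$ in $C^{2,1/2}$. Since $\gamma(0)=0$, the affine Taylor polynomial of $u$ at $0$ lies in $\ker\mathcal D$. Subtracting it puts $u$ in $\mathcal U$.

*Coassociative case.* Let $\varphi_\varepsilon$ be the closed form with coefficients $\varphi_{ijk}(\varepsilon\,\cdot)$. Put $\mathcal F(\varepsilon,u)=(\mathrm{id},u)^*\varphi_\varepsilon$. This lies in the space $\mathcal Y$ of *closed* $C^{1,1/2}$ 3-forms on $\bar B$ that vanish at $0$. By (F1), the linearization is $d$ acting on self-dual 2-forms.

Let $\gamma\in\mathcal Y$. The Poincaré lemma in Hölder spaces [CDK, Ch. 8] gives $\gamma=d\eta$ with $\eta\in C^{2,1/2}(\bar B)$. Extend $\eta$ with compact support. The Newtonian potential gives an anti-self-dual form $\zeta\in C^{4,1/2}_{\rm loc}$ with $\Delta\zeta=-2\eta^-$. Since $(dd^*\zeta)^-=\frac12\Delta\zeta$, the form $\eta+dd^*\zeta$ is self-dual. It is of class $C^{2,1/2}$ and has differential $\gamma$. Subtract its affine Taylor polynomial at $0$, which is closed because $\gamma(0)=0$. This proves surjectivity, and with it part (a).

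### Part (b)

Condition $(*)$ says that $*d\varphi\in\mathbb R\varphi$, that $*d\psi=0$, or that $*d\Phi=0$, respectively. By (2.2) and (F1), part (b) follows from the next lemma applied to normal spaces.

**Lemma 2.**

1. *A nonzero 2-form $\gamma$ on $\mathbb R^7$ vanishes on at most a 6-dimensional set of associative planes.*
2. *A nonzero 3-form $\gamma$ on $\mathbb R^8$ vanishes on at most a 10-dimensional set of Cayley planes.*
3. *A 3-form $\gamma\notin\mathbb R\varphi_0$ on $\mathbb R^7$ vanishes on at most a 6-dimensional set of coassociative planes.*

*Proof.* All sets below are semialgebraic, so dimensions can be counted along fibres. The kernel of a nonzero $j$-form has codimension at least $j$. Let $P$ denote a plane of the given type with $\gamma|_P=0$.

(1) The planes $P\subset\ker\gamma$ form a set of dimension at most $\dim\mathrm{Gr}_3(\mathbb R^5)=6$.

Every other $P$ contains a 2-dimensional family of lines $\mathbb Rv$ with $\iota_v\gamma\neq0$. For such $v$, write $P=\mathbb Rv\oplus\ell$ as in (F3). Then $\ell$ lies in the largest complex subspace of $v^\perp$ annihilated by $\iota_v\gamma$, which is a $\mathbb C^2$. The pairs $(\mathbb Rv,P)$ thus form a set of dimension at most $6+2$. So these planes form a set of dimension at most $6$.

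(2) Suppose $\gamma(\Pi,\cdot)\ne0$ for some 2-plane $\Pi\subset P$. This then holds for a 4-dimensional family of $\Pi\subset P$. For fixed $\Pi$, the line $\ell$ of (F3) is again confined to a $\mathbb C^2$. Since $\dim\mathrm{Gr}_2(\mathbb R^8)=12$, these planes form a set of dimension at most $12+2-4=10$.

Otherwise $\gamma(P,P,\cdot)=0$. If $v\in P$ and $\iota_v\gamma\ne0$, then $P/\mathbb Rv$ is a 3-plane in $\ker(\iota_v\gamma)/\mathbb Rv$, a space of dimension at most 5. Such planes form a set of dimension at most $7+6-3=10$. The remaining planes lie in $\ker\gamma$ and form a set of dimension at most 4.

(3) Suppose $\gamma(\Pi,\cdot)$ is nonzero on $W_\Pi$ for some $\Pi\subset P$, hence for a 4-dimensional family of $\Pi\subset P$. A real hyperplane of $\mathbb C^2$ contains exactly one complex line, so $\Pi$ determines $P$. These planes form a set of dimension at most $10-4=6$.

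Otherwise, consider the linear maps $\Gamma,\Gamma_0:\Lambda^2P\to(\mathbb R^7)^*$ given by contraction with $\gamma$ and $\varphi_0$. Then $\Gamma(b)\in\mathbb R\,\Gamma_0(b)$ for every decomposable $b$. By (F1), $\Gamma_0$ kills $\Lambda^2_-$ and is injective on $\Lambda^2_+$.

For unit $b_\pm\in\Lambda^2_\pm$, both $b_++b_-$ and $b_+-b_-$ are decomposable. Hence $\Gamma(b_+)$ and $\Gamma(b_-)$ lie in $\mathbb R\,\Gamma_0(b_+)$. Varying $b_+$ shows that $\Gamma$ kills $\Lambda^2_-$ and that $\Gamma=\lambda\Gamma_0$ for some $\lambda\in\mathbb R$. So the nonzero form $\gamma'=\gamma-\lambda\varphi_0$ satisfies $\gamma'(P,P,\cdot)=0$.

If $P\subset\ker\gamma'$, then $P=\ker\gamma'$ is determined by $\lambda$. If not, take $v\in P$ with $\iota_v\gamma'\neq0$. Then $P$ lies in $\ker(\iota_v\gamma')$, which has dimension at most 5. By (F2) such a space contains at most one coassociative plane, so $(\lambda,\mathbb Rv)$ determines $P$. These planes form a set of dimension at most $1+6-3=4$. ∎

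### Part (c)

We use structures near $0\in\mathbb R^n$ whose coefficients depend on a single linear coordinate $t$.

**Construction.** Let $P\in G_0$, and let $V\subset P\cap\ker dt$ be a $(p-1)$-plane. In the coassociative case, assume $\varphi|_V=0$ for all $t$. Let $\sigma$ be the integral curve through $0$ of the vector field $\alpha(v_1,\dots,v_{p-1},\cdot)^\sharp$. The structure is invariant under translation by $V$. So by (F2), $\sigma+V$ is near $0$ an $\alpha$-submanifold tangent to $P$.

Put $b=(1+t)^{1/4}$, and form the $\Upsilon_i$ from $dx_4,\dots,dx_7$.

- *Associative case.* Take $t=x_7$ and $\varphi=\varphi_0+t\,dx_{123}$. Then $d\varphi=dt\wedge dx_{123}$.

- *Coassociative case.* Take $t=x_3$ and the G₂-coframe $(b^{-1}dx_1,\,b^{-1}dx_2,\,dt,\,b\,dx_4,\dots,b\,dx_7)$. Then
$$\psi=(1+t)\,dx_{4567}+b\,(dx_{23}\wedge\Upsilon_1+dx_{31}\wedge\Upsilon_2)+dx_{12}\wedge\Upsilon_3,$$
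so $d\psi=dt\wedge dx_{4567}$. On $\ker dt$ we have $\varphi=b\,\varphi_0$, so the assumption on $V$ is automatic.

- *Cayley case.* On $\mathbb R\times\mathbb R^7$ take the Spin(7)-coframe $(dt,\,b^{-1}dx_1,\,b^{-1}dx_2,\,b^{-1}dx_3,\,b\,dx_4,\dots,b\,dx_7)$. Then $\Phi\equiv\psi_0+t\,dx_{4567}$ modulo $dt$, so $d\Phi=dt\wedge dx_{4567}$.

In each case $d\alpha$ is constant, nonzero and decomposable, so $(*)$ fails. Its kernel $E\subset\ker dt$ has dimension $n-p-1$. If $P$ contains a nonzero vector of $E$, choose $V$ to contain that vector. The resulting submanifold is everywhere tangent to it, hence minimal by (2.1).

By transitivity on lines, the $\alpha$-planes containing a given line form a set of dimension $\dim G_0-(n-p)$. So the pairs consisting of a line in $E$ and an $\alpha$-plane containing it form a set of dimension $\dim G_0-2$. By (F2) and (F3), the pairs with $\dim(P\cap E)\ge2$ form a set of dimension at most $3$, $3$, $7$ respectively. The other pairs are determined by $P$. Thus minimal $\alpha$-submanifolds realize sets of planes of dimension $6$, $6$, $10$.

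For the threshold 7, consider coassociatives of $\varphi=\varphi_0+t\,dx_{123}$, where $t=x_7$. Let $f_0(C)=0$. If $C\subset\ker dt$, then the linear plane $C$ is itself a coassociative submanifold. Otherwise $V=C\cap\ker dt$ satisfies $dx_{123}|_V=0$. Then $\varphi|_V=0$ for all $t$, and the construction applies. Hence $R_0=f_0^{-1}(0)$.

At $0$ the form $d\varphi$ is orthogonal to $\psi_0$, so $f_0$ has mean zero. A nonzero wedge of a 1-form with $\varphi_0$ is never decomposable, so $\tau_3\ne0$ and $f_0\not\equiv0$. Thus $f_0$ changes sign. Its zero set separates the 8-manifold $G_0$, and so has dimension 7. ∎

## 6. Proof of Theorem C

Each $\mathcal X$ is a $G_\delta$ subset of the Fréchet space of 3-forms, hence a Baire space.

Let $J$ be the manifold of 13-jets of 4-dimensional submanifolds of $M$, with variable base point. In a graph chart of $J$, a structure $\varphi$ and a jet $z=j^{13}_x\Sigma$ determine $\mathcal E(\varphi,z)=j^{12}_x(\varphi|_\Sigma)$. We have
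$$\dim J=4+3\binom{17}{4}=7144,$$
whereas $\mathcal E$ takes values in a vector space of dimension
$$4\binom{16}{4}=7280 .$$

**Claim.** For every $\varphi\in\mathcal X$ and $z\in J$, compactly supported variations within $\mathcal X$ give every value of the derivative $j^{12}_x(\dot\varphi|_\Sigma)$, provided $T_x\Sigma$ is coassociative.

For the first two spaces, use $\varphi_s=\exp(\sum_j s_jA_j)^*\varphi$, where the $A_j$ are compactly supported skew endomorphisms of $TM$. These variations preserve the metric. Their derivatives are all the forms $\iota_X\psi$ with $X$ a compactly supported vector field [Br]. Near $x$, the form $\psi|_\Sigma$ is a volume form. So vector fields $X$ tangent to $\Sigma$ give all 3-forms on $\Sigma$ near $x$.

For the third space, use $\psi_s=\psi+\sum_j s_j\,d\eta_j$, with the $\eta_j$ compactly supported. The pointwise map $\varphi\mapsto *_\varphi\varphi$ is a local diffeomorphism [Br]. So for small $s$ this defines $\varphi_s\in\mathcal X$, and it suffices to show that $d\eta$ can take arbitrary values in $\Lambda^4T^*M$ along $\Sigma$ near $x$.

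Choose coordinates $(t,y)$ with $\Sigma=\{y=0\}$. Any 4-form along $\Sigma$ can be written as $f(t)\,dt_{1234}+\sum_a dy_a\wedge\chi_a$. At the points of $\Sigma$ it equals the closed form
$$f(t)\,dt_{1234}+\sum_a d(y_a\chi_a).$$
Take a local primitive and cut it off. This proves the claim.

Cover $J$ by countably many compact sets $Z$, each lying in a graph chart. The set
$$\mathcal X_Z=\{\varphi\in\mathcal X:\mathcal E(\varphi,z)\ne0\text{ for all }z\in Z\}$$
is open. We show that it is dense.

Fix $\varphi\in\mathcal X$. By the claim and compactness, there is a family $\varphi_s$ as above, with $s$ near $0\in\mathbb R^m$, such that $(s,z)\mapsto\mathcal E(\varphi_s,z)$ is a submersion at each of its zeros in $\{0\}\times Z$. For small $s$, all zeros with $z\in Z$ therefore lie in a manifold of dimension
$$m+7144-7280<m .$$
The projection of this manifold to $\mathbb R^m$ has measure zero. So $\varphi_s\in\mathcal X_Z$ for arbitrarily small $s$.

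A structure in the residual set $\bigcap_Z\mathcal X_Z$ has no coassociative germ. ∎

The first-order obstruction of [BM] does not account for this theorem. It excludes no point at which $f_x$ changes sign. That is an open condition, and it holds whenever $\tau_0=0$ and $\tau_3\ne0$.

## 7. Two examples

**Example 1.** *There is a G₂-structure on $S^3\times T^4$ that is not coclosed, has a compact coassociative through every point, and has only totally geodesic coassociatives.*

Take a left-invariant coframe on $S^3$ with $d\eta^1=\eta^2\wedge\eta^3$ and cyclically. Let $x_4,\dots,x_7$ be flat coordinates on $T^4$, and put
$$\varphi=\eta^{123}+\sum_i\eta^i\wedge\Upsilon_i .$$
Then $d\psi=0$ and $d\varphi=\psi-dx_{4567}$. On a coassociative $\Sigma$ we have $d\varphi|_\Sigma=0$, so $dx_{4567}|_\Sigma$ is the volume form. This forces $\Sigma$ to be tangent to the $T^4$ factor. The connected coassociatives are therefore exactly the connected open subsets of the tori $\{\mathrm{pt}\}\times T^4$.

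Now replace $\varphi$ by $e^{3f}\varphi$, where $f$ is a nonconstant function on $T^4$. The coassociatives do not change. They remain totally geodesic, because $\nabla f$ is tangent to them. But the new dual form satisfies $d(e^{4f}\psi)=4e^{4f}df\wedge\psi\not\equiv0$.

**Example 2.** *For no $k$ can the set $N$ be omitted from Theorem A.*

Let $X$ be the Euler vector field on $\mathbb R^7$, and let $2m\ge k$. Near $0$ put
$$\varphi=\varphi_0+|x|^{2m}\iota_X\psi_0 .$$
Every linear $\varphi_0$-coassociative plane satisfies condition (2) at $0$. For $x\ne0$ and $\nu=x/|x|$,
$$d\varphi=|x|^{2m}\big(4\psi_0+2m\,\nu^\flat\wedge\iota_\nu\psi_0\big).$$
On a $\varphi_0$-coassociative plane, the form in parentheses has the value $4+2m|\nu^\top|^2\ge4$. For small $x$, the $\varphi$-coassociative planes are uniformly close to the $\varphi_0$-coassociative ones. Hence $f_x>0$ on all of $G_x$ for small $x\neq0$. So a neighbourhood of $0$ contains no coassociative submanifold.

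## References

[BM] G. Ball and J. Madnick, *The mean curvature of first-order submanifolds in exceptional geometries with torsion*, arXiv:1909.08119. Statements are quoted from the arXiv version.

[Br] R. Bryant, *Some remarks on G₂-structures*, Proceedings of Gökova Geometry-Topology Conference 2005, 75–109.

[CDK] G. Csató, B. Dacorogna and O. Kneuss, *The Pullback Equation for Differential Forms*, Birkhäuser, 2012.

[HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.

[Ko] E. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[KP] K. Kawai and T. Pacini, *Anisotropic calibrations, Fueter maps and mirror symmetry*, arXiv:2605.21161.

[Kr] B. Kruglikov, *Non-existence of higher-dimensional pseudoholomorphic submanifolds*, Manuscripta Math. 111 (2003), 51–69.

[Ma] B. Malgrange, *Systèmes différentiels involutifs*, Panoramas et Synthèses 19, Soc. Math. France, 2005.

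[Mc] R. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998), 705–747.

[NW] A. Nijenhuis and W. Woolf, *Some integration problems in almost-complex and complex manifolds*, Ann. of Math. 77 (1963), 424–489.

[Re] P. Reynolds, PhD thesis, 2011, as credited in [BM].

[Ri] J. F. Ritt, *Differential Algebra*, AMS Colloquium Publications 33, 1950.

[Tr] M. Tressl, *The uniform companion for large differential fields of characteristic 0*, Trans. Amer. Math. Soc. 357 (2005), 3933–3951.

[Xu] F. Xu, *SU(3)-structures and special Lagrangian geometries*, arXiv:math/0610532.
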